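# A short proof of the Christ–Erdoğan mixed-norm theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Erdoğan determined, up to endpoints, the local $L^p\to L^qL^r$ bounds with $p\le q\le r$ for averages over smooth families of curves. Their proof relies on intermediate constructions from the proof of the Tao–Wright theorem. We give a short, self-contained proof, which includes the Tao–Wright case $q=r$. It needs neither central sets nor the uniform theory of two-parameter Carnot–Carathéodory balls.

## 1. Introduction

### The theorem

Let $X,Y\subset\mathbb R^d$ be open, with $d\ge2$. Let $Z\subset X\times Y$ be a smooth submanifold of dimension $n=d+1$ whose projections $\pi_1:Z\to X$ and $\pi_2:Z\to Y$ are submersions. Integration over the curves $\pi_1\pi_2^{-1}(y)$ defines an operator $T$ by
$$\langle Tf,g\rangle=\int_Z f(\pi_1z)\,g(\pi_2z)\,d\mu(z),$$
where $\mu$ has a smooth positive density. As in [CE], the problem is local: $X$ and $Y$ are sufficiently small neighbourhoods of $\pi_1z_0$ and $\pi_2z_0$, for a fixed $z_0\in Z$.

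Let $\Pi:Y\to\mathbb R$ be a submersion whose fibres are transverse to the curves $\pi_2\pi_1^{-1}(x)$. With $\lambda_t$ the surface measure on $\Pi^{-1}(t)$, the norm of $L^qL^r(Y)$ is
$$\|g\|_{q,r}=\Big(\int\Big(\int_{\Pi^{-1}(t)}|g|^r\,d\lambda_t\Big)^{q/r}dt\Big)^{1/q}.$$

Put $\tau=\Pi\circ\pi_2$. Let $V_j$ be a smooth vector field spanning $\ker D\pi_j$. Then $V_2\tau=0$, and by transversality we may normalize $V_1\tau=1$. The standing assumption of [CE] is that $T$ is $L^p$-improving. We use it, as they do, in the form of the *bracket condition*: $V_1,V_2$ and their iterated brackets span $T_{z_0}Z$. The equivalence is from [CNSW], and the direction we need is reproved in Section 6.

The ball $B(z,\delta_1,\delta_2)$ consists of the endpoints of absolutely continuous paths $\varphi:[0,1]\to Z$ with $\varphi(0)=z$ and, almost everywhere,
$$\varphi'=b_1V_1(\varphi)+b_2V_2(\varphi),\qquad |b_j|<\delta_j .$$
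Let $P(T)$ be the set of triples $1\le p\le q\le r\le\infty$ with the following property. For every $0<\theta\le1$ and $A\ge1$,
$$|B|\le C_{\theta,A}\,|\pi_1B|^{1/p}\,\|\chi_{\pi_2B}\|_{q',r'}\tag{1}$$
for all balls $B$ with small radii satisfying $\delta_1\le A\delta_2^\theta$ and $\delta_2\le A\delta_1^\theta$.

**Theorem 1 (Christ–Erdoğan [CE]).** *Let $1\le p\le q\le r\le\infty$. If $(p,q,r)$ lies in the interior of $P(T)$, then $T:L^p(X)\to L^qL^r(Y)$ is bounded. If $(p,q,r)\notin P(T)$, it is not bounded.*

We prove this with the interior taken relative to $\{1\le p\le q\le r\le\infty\}$, so the faces $p=q$ and $q=r$ are included. The neighbourhood of $z_0$ does not depend on the exponents.

### Previous proofs

The case $q=r$ is the theorem of Tao and Wright [TW], proved by Christ's method of refinements [C1]. Christ [C2] gave another proof of that case, and Stovall [S] gave a multilinear extension. These proofs use multiparameter Carnot–Carathéodory balls with weakly comparable radii.

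For polynomial curves and $q=r$, Gressman [G1] found a more direct argument, which also gives endpoint restricted weak type bounds. Strong endpoint bounds in that setting are in [CDSS].

The only proof of the full Theorem 1 that I know is the one in [CE]. It imports from [TW] the construction of nested sheaves of central sets and a lower bound for the part of a set lying in a suitable two-parameter ball. It also uses the two-parameter version of the theory of Nagel, Stein and Wainger [NSW].

### What is new

The contribution is the proof, which uses none of that machinery. There are three simplifications.

1. **One elementary inequality replaces central sets.** Lemma 2 has independent parameters for mass and width, and an explicit exceptional set. Each refinement then deletes a small fixed fraction of the set, and no widths have to be selected or matched between refinements. The width parameter supplies the mixed-norm gain.
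2. **The geometry is needed at only one point.** We use only the balls $B(z_0,s^{a_1},s^{a_2})$ as $s\to0$, with no uniformity in $(a_1,a_2)$. They show that certain Taylor coefficients of one Jacobian are nonzero. Uniformity near $z_0$ then follows from continuity.
3. **The main estimate has no $\varepsilon$-losses to track.** Proposition 6 has only an additive error. The losses occur in one final summation.

Several ingredients are known, although we prove them here.

- The iteration in Section 4 is Christ's method [C1, TW], arranged as in [G1].
- The case $k=0$ of Lemma 2, with its proof by a maximal determinant, is due to Gressman [G2, Lemma 1]. Related derivative bounds are [G1, Theorem 1] and [CDSS, Proposition 2.2].
- Taylor approximation followed by Bézout's theorem is a standard device; compare [TW, C2].
- Lemma 4 uses privileged coordinates (see [B, J]) and Krener's accessibility argument [K].
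- The choice of intervals in Section 5 is Wolff's two-ends reduction [W], which is also used in [CE].

Besides calculus and measure theory, we use two textbook facts. *Bézout's theorem:* a system of $n$ polynomial equations of degree at most $D$ in $n$ unknowns has at most $D^n$ solutions with nonzero Jacobian. *Dickson's lemma:* a subset of $\mathbb N^n$ has finitely many minimal elements in the coordinatewise order.

### Conventions

We use $(x,\tau)=(\pi_1z,\tau(z))$ as coordinates near $z_0$, and measure sets in these coordinates. Thus $V_1=\partial_\tau$. After adding a constant to $\Pi$, we may assume $0<\tau<1$. For $\Omega\subset Z$ write
$$\Omega(x)=\{\tau:(x,\tau)\in\Omega\}.$$
There are also coordinates $(\pi_2z,u)$ in which $V_2=\partial_u$. So Fubini's theorem holds, up to constants, along the fibres of either projection, parametrized by flow time.

All flows are for small times, inside a fixed neighbourhood of $z_0$. The integral defining $T$ is taken over a subset of a much smaller neighbourhood $U$, fixed in Section 3.

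## 2. Two lemmas on polynomials

**Lemma 2.** *Let $S\subset\mathbb R$ be a bounded Borel set, let $N\ge1$ be an integer, and let $\alpha,w>0$. Outside a set of measure at most $(N+1)\alpha$ and at most $N(N+1)$ intervals of length $2w$, every $t\in S$ satisfies*
$$\alpha\,(w/N)^k\,|h^{(k)}(t)|\le\int_S|h|$$
*for all $k\ge0$ and all real polynomials $h$ of degree at most $N$.*

*Proof.* We may assume $|S|>0$, so that $\|h\|=\int_S|h|$ is a norm on these polynomials. Choose $h_0,\dots,h_N$ of norm one to maximize the absolute value of the determinant of their coefficients. By Cramer's rule, every $h$ equals $\sum b_ih_i$ with $|b_i|\le\|h\|$.

Discard the points of $S$ where $\sum|h_i|>1/\alpha$. By Chebyshev's inequality they have measure at most $(N+1)\alpha$. Discard also the points within $w$ of the real part of a complex root of some $h_i$.

At a remaining point $t$, differentiating the factorization of $h_i$ gives $|h_i^{(k)}(t)|\le(N/w)^k|h_i(t)|$. Hence
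$$|h^{(k)}(t)|\le\|h\|\,(N/w)^k\sum_i|h_i(t)|\le\|h\|\,(N/w)^k/\alpha.\qquad\square$$

**Lemma 3.** *Let $\Phi$ be a smooth map from $\{t\in\mathbb R^n:|t|\le\rho_0\}$ to $\mathbb R^n$. Let $N\ge1$ be an integer and $0<\rho\le\rho_0$. If $S\subset\{|t|\le\rho\}$ and $\Omega\supset\Phi(S)$ are Borel sets, then*
$$\int_S|\det D\Phi|\lesssim|\Omega|+\rho^N.$$
*The constant depends only on $n,N,\rho_0$ and a bound for $\|\Phi\|_{C^{3N+1}}$.*

*Proof.* We may assume that $\rho$ is small. Put $\lambda=\rho^N$. The part of $S$ where $|\det D\Phi|<\lambda$ contributes $O(\lambda)$, so we remove it. By the change of variables formula with multiplicity, it suffices to show that each equation $\Phi(t)=y$ now has at most $(3N)^n$ solutions in $S$.

Let $G$ be the Taylor polynomial of $\Phi$ at $0$ of degree $3N$. Then
$$|\Phi-G|+|D\Phi-DG|\lesssim\lambda^3\qquad\text{on }\{|t|\le2\rho\}.$$
Let $t^*\in S$ be a solution, and put $H=D\Phi(t^*)^{-1}$, so that $\|H\|\lesssim1/\lambda$. For a small constant $c>0$,
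$$\|\mathrm{Id}-H\,D\Phi(t)\|\le\tfrac12\quad\text{and}\quad\|\mathrm{Id}-H\,DG(t)\|\le\tfrac12\qquad\text{when }|t-t^*|\le c\lambda .$$

The first inequality makes $\Phi$ injective on this ball. So the solutions in $S$ are $c\lambda$-separated.

The second makes $t\mapsto t-H(G(t)-y)$ a $\frac12$-Lipschitz map on the ball. It moves $t^*$ by $O(\lambda^2)$, so it has a fixed point within $O(\lambda^2)$ of $t^*$. At this point $G=y$ and $DG$ is invertible. Distinct solutions $t^*$ give distinct fixed points, and Bézout's theorem bounds their number by $(3N)^n$. $\square$

## 3. Geometry at one point

Put $j(k)=2$ for odd $k$ and $j(k)=1$ for even $k$. Define
$$\Phi_z(t)=e^{t_nV_{j(n)}}\cdots e^{t_1V_{j(1)}}z,\qquad J_z=\det D\Phi_z .$$
The number of flows along $V_1$ is $\nu=\lfloor n/2\rfloor$. For $\beta\in\mathbb N^n$, define $m(\beta)=(m_1(\beta),m_2(\beta))$ by
$$m_j(\beta)=\sum_{k:\,j(k)=j}(\beta_k+1).$$

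**Lemma 4.** *Let $a=(a_1,a_2)$ be a pair of positive integers, and put $B_s=B(z_0,s^{a_1},s^{a_2})$. There are an integer $Q$ and a multi-index $\beta$ such that*
$$|B_s|\sim s^Q\ \text{ as }s\to0,\qquad \partial^\beta J_{z_0}(0)\ne0,\qquad a\cdot m(\beta)\le Q .$$
*The constants may depend on $a$.*

*Proof.* **Coordinates.** By a *bracket* we mean $V_1$, $V_2$ or any iterated bracket of them. Give $V_j$ the weight $a_j$, and let weights add under brackets and products.

Go through the brackets in order of increasing weight, keeping each one that is independent at $z_0$ of those already kept. This gives $W_1,\dots,W_n$, of weights $\omega_1,\dots,\omega_n$. They include $V_1$ and $V_2$. At $z_0$, every bracket is a linear combination of $W_i$'s of no larger weight.

Put $Q=\sum\omega_i$. Use the coordinates $\xi\mapsto e^{\xi_nW_n}\cdots e^{\xi_1W_1}z_0$, in which
$$\partial^\sigma f(0)=W_1^{\sigma_1}\cdots W_n^{\sigma_n}f(z_0).\tag{2}$$

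*Claim: if $L$ is a product of brackets of total weight less than $\omega_i$, then $(L\xi_i)(z_0)=0$.*

We induct on the number of factors, the empty product being trivial. Swapping adjacent factors changes $L$ by a shorter product of the same weight, so it does not change $(L\xi_i)(z_0)$. The leftmost factor enters only through its value at $z_0$, so it can be replaced by a combination of $W_l$'s of no larger weight. Move each factor to the left in turn, replace it, and finally reorder. This reduces the claim to $L=W_1^{\sigma_1}\cdots W_n^{\sigma_n}$ with $\sigma\cdot\omega<\omega_i$, where it follows from (2).

**Rescaling.** Apply the claim to $L=W_1^{\sigma_1}\cdots W_n^{\sigma_n}V_j$. By (2), the Taylor series of $V_j\xi_i$ contains only monomials $\xi^\sigma$ with $\sigma\cdot\omega\ge\omega_i-a_j$. Put $\Lambda_s\xi=(s^{\omega_1}\xi_1,\dots,s^{\omega_n}\xi_n)$. By Taylor's theorem, the fields
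$$V_j^s=s^{a_j}\Lambda_s^*V_j=\sum_i s^{a_j-\omega_i}\,(V_j\xi_i)(\Lambda_s\xi)\,\partial_i\qquad(|\xi|\le1)$$
extend to $s=0$, smoothly in $(s,\xi)$.

The bracket of $V_1^s,V_2^s$ corresponding to $W_i$ is $s^{\omega_i}\Lambda_s^*W_i$, which equals $\partial_i$ at the origin. This persists at $s=0$. So near the origin, $V_1^0$ and $V_2^0$ are nonzero and satisfy the bracket condition.

Let $\Psi_s(t)=e^{t_nV^s_{j(n)}}\cdots e^{t_1V^s_{j(1)}}0$. This is smooth in $(s,t)$ near $(0,0)$. For $s>0$,
$$\Lambda_s\Psi_s(t)=\Phi_{z_0}\big(s^{a_{j(1)}}t_1,\dots,s^{a_{j(n)}}t_n\big).\tag{3}$$

**A regular point.** There are arbitrarily small $t^*$ with $\det D\Psi_0(t^*)\ne0$. Indeed, suppose that the composition of the first $k<n$ flows in $\Psi_0$ is an immersion at some small $(t_1,\dots,t_k)$. This is true for $k=1$. It maps a small neighbourhood of that point onto a $k$-dimensional submanifold, to which $V^0_{j(k)}$ is tangent. The other field $V^0_{j(k+1)}$ cannot be tangent to it everywhere, since then all brackets would be. So the composition of the first $k+1$ flows is an immersion at some nearby point with $t_{k+1}=0$. This completes the induction. Fix such a $t^*$ with $|t^*|<1/n$.

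**Conclusion.** For $t$ near $t^*$, the point (3) lies in $B_s$. By the inverse function theorem, $\Lambda_s^{-1}B_s$ contains a fixed Euclidean ball for all small $s$. Conversely, the fields $V_j^s$ are uniformly bounded, so $B_{cs}\subset\Lambda_s\{|\xi|\le1\}$ for a small constant $c$. Thus $|B_s|\sim s^Q$.

Taking Jacobians in (3) gives
$$s^{a\cdot m(0)}\,\big|J_{z_0}\big(s^{a_{j(1)}}t_1^*,\dots,s^{a_{j(n)}}t_n^*\big)\big|\sim s^Q.$$
If $\partial^\beta J_{z_0}(0)$ vanished whenever $a\cdot m(\beta)\le Q$, the left side would be $O(s^{Q+1})$ by Taylor's theorem. So the required $\beta$ exists. $\square$

Let $\mathcal B$ be the finite set of minimal elements of $\{\beta:\partial^\beta J_{z_0}(0)\ne0\}$. In Lemma 4 we may take $\beta\in\mathcal B$. We now fix the neighbourhood $U$ so small that
$$|\partial^\beta J_z(0)|\gtrsim1\qquad(z\in U,\ \beta\in\mathcal B).\tag{4}$$

For $p<r$ put
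$$c_1=\frac{1/p+1/q-1/r}{1/p-1/r},\qquad c_2=\frac{1-1/r}{1/p-1/r}.$$

**Corollary 5.** *If $(p,q,r)\in P(T)$ and $p<r$, then*
$$\max_{\beta\in\mathcal B}\,u^{m_1(\beta)}v^{m_2(\beta)}\ge u^{c_1}v^{c_2}\qquad(0<u,v\le1).\tag{5}$$
*Moreover $c_1\ge\nu+1$ and $c_2\ge2$.*

*Proof.* Fix $a$ as in Lemma 4, and put $\delta_j=s^{a_j}$. If we start in $B_s$, flow along $V_2$ for time at most $\delta_2$, and then along $V_1$ for time at most $\delta_1$, we stay in $B_{4s}$. Fubini's theorem therefore gives
$$\delta_1|\pi_1B_s|\lesssim s^Q,\qquad \delta_1\delta_2\,\lambda_t\big(\pi_2B_s\cap\Pi^{-1}(t)\big)\lesssim s^Q .$$
For the second bound, start from $B_s\cap\{\tau=t\}$, and recall that $V_2$ is tangent to $\{\tau=t\}$ while $V_1=\partial_\tau$.

Also $|\tau-\tau(z_0)|\le\delta_1$ on $B_s$. The balls $B_s$ are admissible in (1), with $A=1$ and $\theta=\min(a_1/a_2,a_2/a_1)$. Hence
$$s^Q\lesssim\Big(\frac{s^Q}{\delta_1}\Big)^{1/p}\,\delta_1^{1/q'}\,\Big(\frac{s^Q}{\delta_1\delta_2}\Big)^{1/r'}.$$
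Letting $s\to0$ gives $Q\le a_1c_1+a_2c_2$. By Lemma 4,
$$\min_{\beta\in\mathcal B}a\cdot m(\beta)\le a_1c_1+a_2c_2 .$$
By homogeneity and continuity, this holds for all $a\in[0,\infty)^2$. Taking $a=(\log\frac1u,\log\frac1v)$ gives (5).

When $t_2=0$, the map $\Phi_{z_0}$ depends on $t_1$ and $t_3$ only through $t_1+t_3$, so $J_{z_0}=0$. Thus every $\beta\in\mathcal B$ has $\beta_2\ge1$, and so $m_1(\beta)\ge\nu+1$. Also $m_2(\beta)\ge n-\nu\ge2$. Taking $a=(1,0)$ and $a=(0,1)$ gives the last assertion. $\square$

## 4. The main estimate

**Proposition 6.** *Let $(p,q,r)\in P(T)$ with $p<r$. Fix $0<\varepsilon<1$ and an integer $N\ge1$. Let $I$ be an interval of length $\ell\in(0,1]$, and let $0<\rho\le1$. Suppose that the Borel sets $E\subset X$, $F\subset\Pi^{-1}(I)$ and*
$$\Omega\subset U\cap\pi_1^{-1}E\cap\pi_2^{-1}F$$
*satisfy $\operatorname{diam}\Omega\le\rho$ and*
$$|\Omega(x)\cap I'|\le4\,(|I'|/\ell)^\varepsilon\,|\Omega(x)|\qquad\text{for all }x\text{ and all intervals }I'.\tag{6}$$
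*Then, with a constant independent of $I,\rho,E,F,\Omega$,*
$$|\Omega|\lesssim|E|^{1/p}\|\chi_F\|_{q',r'}+\rho^N .$$

*Proof.* Increasing $N$ strengthens the statement, so assume $N\ge|\beta|$ for all $\beta\in\mathcal B$. We may also assume $|\Omega|\ge\rho^N$. For a small constant $\kappa>0$, put
$$\alpha_1=\kappa\frac{|\Omega|}{|E|},\qquad w_1=\kappa\ell,\qquad \alpha_2=w_2=\kappa\frac{|\Omega|}{|F|}.$$
Since $|\Omega|\le\ell|E|$ and $|\Omega|\lesssim|F|$, we have $\alpha_1\le w_1\le1$ and $w_2\le1$.

**Refinement.** Let $\Omega'\subset\Omega$ be Borel. Call $z\in\Omega'$ a *$j$-good point of $\Omega'$* if
$$\alpha_j\,(w_j/N)^i\,|h^{(i)}(0)|\le\int_{\{t\,:\,e^{tV_j}z\in\Omega'\}}|h(t)|\,dt$$
for all $i\ge0$ and all real polynomials $h$ of degree at most $N$. It suffices to test polynomials with rational coefficients, so the good points form a Borel set.

Apply Lemma 2 on each fibre of $\pi_j$ and integrate.

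- For $j=1$, use (6) on the exceptional intervals. The points of $\Omega'$ that are not good have measure $\lesssim\alpha_1|E|+\kappa^\varepsilon|\Omega|\lesssim\kappa^\varepsilon|\Omega|$.
- For $j=2$, they have measure $\lesssim(\alpha_2+w_2)|F|\lesssim\kappa|\Omega|$.

Fix $\kappa$ so that both measures are at most $|\Omega|/(2n)$.

Put $\Omega_n=\Omega$. For $k=n,\dots,1$, let $\Omega_{k-1}$ be the set of $j(k)$-good points of $\Omega_k$. Then $|\Omega_0|\ge|\Omega|/2$, so we can choose $z\in\Omega_0$.

**Iteration.** Define
$$S_k=\{(t_1,\dots,t_k):\ \Phi_z(t_1,\dots,t_i,0,\dots,0)\in\Omega_i\ \text{ for }1\le i\le k\}.$$
Let $\beta\in\mathcal B$. For any polynomial $h$ of degree at most $N$ in $k$ variables, the definition of good points gives
$$\int_{S_k}|h|\gtrsim\alpha_{j(k)}\,w_{j(k)}^{\beta_k}\int_{S_{k-1}}\big|\partial_k^{\beta_k}h(\,\cdot\,,0)\big| .$$
For $k=1$, the last integral means $|h^{(\beta_1)}(0)|$.

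Now let $h$ be the Taylor polynomial of $J_z$ at $0$ of degree $N$. Apply this inequality for $k=n,\dots,1$, and then use (4):
$$\int_{S_n}|h|\gtrsim|\partial^\beta J_z(0)|\prod_{k=1}^n\alpha_{j(k)}w_{j(k)}^{\beta_k}\gtrsim\Big(\frac{\alpha_1}{w_1}\Big)^{\nu}w_1^{m_1(\beta)}\alpha_2^{m_2(\beta)}.$$

On the other hand, $\Phi_z(S_n)\subset\Omega$. Also $|t|\lesssim\operatorname{diam}\Omega\le\rho$ on $S_n$, because each $t_k$ is a flow time between two points of $\Omega$. Taylor's theorem and Lemma 3 give
$$\int_{S_n}|h|\lesssim\int_{S_n}|J_z|+\rho^N\lesssim|\Omega|+\rho^N\lesssim|\Omega| .$$
Maximizing over $\beta$ and using (5), we obtain
$$|\Omega|\gtrsim(\alpha_1/w_1)^\nu\,w_1^{c_1}\,\alpha_2^{c_2}.\tag{7}$$

**Exponents.** Put $b=\frac{1/p}{1/p-1/r}$. Since $q\ge p$, Corollary 5 gives $b\ge c_1-1\ge\nu$. As $\alpha_1\le w_1$, we may replace $\nu$ by $b$ in (7). Raising the result to the power $1/p-1/r$ gives
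$$|\Omega|^{1/p-1/r}\gtrsim\Big(\frac{|\Omega|}{|E|}\Big)^{1/p}\ell^{1/q-1/r}\Big(\frac{|\Omega|}{|F|}\Big)^{1/r'}.$$
Equivalently,
$$|\Omega|\lesssim|E|^{1/p}\,|F|^{1/r'}\,\ell^{1/r-1/q}.$$
Finally, $q\le r$ and $F\subset\Pi^{-1}(I)$, so Hölder's inequality gives $|F|^{1/r'}\lesssim\ell^{1/q-1/r}\|\chi_F\|_{q',r'}$. $\square$

## 5. Proof of Theorem 1

We first remove the extra assumptions on $\Omega$.

**Proposition 7.** *Let $(p,q,r)\in P(T)$ with $p<r$. For Borel sets $E\subset X$ and $F\subset Y$, put $K=|E|^{1/p}\|\chi_F\|_{q',r'}$. Then, for $0<\varepsilon<1/(n+1)$,*
$$|U\cap\pi_1^{-1}E\cap\pi_2^{-1}F|\lesssim_\varepsilon K^{1-(n+1)\varepsilon}.$$

*Proof.* We may assume $0<K<1$. Put $\rho=K^\varepsilon$ and choose $N\ge2/\varepsilon$, so that $\rho^N\le K^2$. Cut the set on the left into $O(K^{-n\varepsilon})$ Borel pieces of diameter at most $\rho$. It suffices to prove $|\Omega|\lesssim K^{1-\varepsilon}$ for each piece $\Omega$.

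For each $x$ with $|\Omega(x)|>0$, choose a dyadic interval $I(x)\subset[0,1)$ that maximizes
$$|I|^{-\varepsilon}\,|\Omega(x)\cap I| .$$
A maximizer exists because this quantity is at most $|I|^{1-\varepsilon}$. Break ties by a fixed enumeration of the dyadic intervals. Put
$$E_I=\{x:I(x)=I\},\qquad F_I=F\cap\Pi^{-1}(I),\qquad\Omega_I=\Omega\cap(E_I\times I).$$
The sets $E_I$ are disjoint Borel subsets of $E$. Comparing $I(x)$ with $[0,1)$ and integrating in $x$ gives
$$|\Omega|\le\sum_I|I|^{-\varepsilon}|\Omega_I|.\tag{8}$$

Every interval $I'\subset[0,1)$ is covered by two dyadic intervals of length at most $2|I'|$. So the maximality of $I(x)$ also shows that $\Omega_I$ satisfies (6) with $\ell=|I|$.

Apply Proposition 6 to $\Omega_I,E_I,F_I$, and sum over the $1/\ell$ dyadic intervals of length $\ell$. By Hölder's inequality and $q\ge p$,
$$\sum_{|I|=\ell}|\Omega_I|\lesssim\Big(\sum_{|I|=\ell}|E_I|^{q/p}\Big)^{1/q}\Big(\sum_{|I|=\ell}\|\chi_{F_I}\|_{q',r'}^{q'}\Big)^{1/q'}+\frac{K^2}{\ell}\le K+\frac{K^2}{\ell},$$
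with the usual reading for infinite exponents. The same sum is also at most $\ell\sum|E_I|\lesssim\ell$.

Use the first bound for $\ell\ge K$ and the second for $\ell<K$. Then (8) gives
$$|\Omega|\lesssim\sum_{\ell\text{ dyadic}}\ell^{-\varepsilon}\min(K,\ell)\lesssim K^{1-\varepsilon}.\qquad\square$$

*Proof of Theorem 1.* If $T$ is bounded, then every ball $B$ satisfies
$$|B|\lesssim\langle T\chi_{\pi_1B},\chi_{\pi_2B}\rangle\lesssim|\pi_1B|^{1/p}\|\chi_{\pi_2B}\|_{q',r'} .$$
So $(p,q,r)\in P(T)$. This proves the second assertion.

Now let $(p,q,r)$ be an interior point of $P(T)$. If $p=q=r$, boundedness follows from Hölder's inequality on $U$. So assume $p<r$.

We have $p>1$, since $p=1$ gives $c_2=1$, contrary to Corollary 5. We also have $r<\infty$. Indeed, a triple $(p,\tilde q,\infty)$ with $\tilde q>p$ has $c_1=1+p/\tilde q<2\le\nu+1$, so it is not in $P(T)$. Such triples come arbitrarily close to $(p,q,\infty)$.

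For $\eta<1$ close to $1$, we can therefore define exponents by
$$(p_0,q_0',r_0')=(\eta p,\ \eta q',\ \eta r').$$
They satisfy $1<p_0<q_0\le r_0<\infty$. Since $(p,q,r)$ is interior, $(p_0,q_0,r_0)\in P(T)$. Moreover,
$$|E|^{1/p_0}\|\chi_F\|_{q_0',r_0'}=\big(|E|^{1/p}\|\chi_F\|_{q',r'}\big)^{1/\eta}.$$
Apply Proposition 7 to $(p_0,q_0,r_0)$ with $\varepsilon$ small. It gives some $\gamma>1$ such that
$$\langle T\chi_E,\chi_F\rangle\lesssim\big(|E|^{1/p}\|\chi_F\|_{q',r'}\big)^{\gamma}.$$

Let $\|f\|_p=\|g\|_{q',r'}=1$. Put $E_0=X$ and $F_0=Y$, and for $i\ge1$ put $E_i=\{|f|>2^i\}$ and $F_i=\{|g|>2^i\}$. Then $|E_i|^{1/p}\lesssim2^{-i}$ and $\|\chi_{F_i}\|_{q',r'}\lesssim2^{-i}$. Hence
$$|\langle Tf,g\rangle|\lesssim\sum_{i,k\ge0}2^{i+k}\langle T\chi_{E_i},\chi_{F_k}\rangle\lesssim\sum_{i,k\ge0}2^{(i+k)(1-\gamma)}\lesssim1 .$$
By duality, $T:L^p\to L^qL^r$ is bounded. $\square$

## 6. The other forms of the hypotheses

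The proof is complete. For comparison with [CE], we check the two alternative formulations used there.

**The $L^p$-improving property implies the bracket condition.** Suppose the brackets do not span $T_{z_0}Z$. Run the construction in Lemma 4 with $a=(1,1)$. Complete the chosen brackets to a basis by arbitrary vector fields, and give these a large integer weight $R$.

The new fields do not occur in products of weight less than $R$. So the claim is unchanged, and the fields $V_j^s$ are still bounded. Therefore the set $\Omega=\Lambda_s\{|\xi|\le\frac12\}$ satisfies
$$|\Omega|\sim s^Q,\qquad|\pi_j\Omega|\lesssim s^{Q-1},\qquad Q\ge R.$$
Test an $L^p\to L^q$ bound with $q>p$ on $\pi_1\Omega$ and $\pi_2\Omega$. Letting $s\to0$ gives $(Q-1)(1/p-1/q)\le1$, which fails for large $R$.

**The description of $P(T)$ by volumes.** For $p<r$, [CE] also describes $P(T)$ by the condition
$$|B(z,\delta_1,\delta_2)|\gtrsim_{\theta,A}\delta_1^{c_1}\delta_2^{c_2}\tag{9}$$
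for the same small radii as in (1). Our proof gives Theorem 1 with this description too.

Condition (9) directly gives $Q\le a_1c_1+a_2c_2$, which is the only consequence of (1) that we used.

Conversely, if $T$ is bounded, then (5) holds. The map $\Phi_z$ sends the box $S=\{|t_k|<\delta_{j(k)}/n\}$ into $B(z,\delta_1,\delta_2)$. Let $h$ be the Taylor polynomial of $J_z$ of large degree $N$. Use (5), then (4) with the equivalence of norms on polynomials of degree at most $N$, and then Taylor's theorem and Lemma 3:
$$\delta_1^{c_1}\delta_2^{c_2}\le\max_{\beta\in\mathcal B}\delta_1^{m_1(\beta)}\delta_2^{m_2(\beta)}\lesssim\int_S|h|\lesssim|B(z,\delta_1,\delta_2)|+\max(\delta_1,\delta_2)^N .$$
If $N\theta>c_1+c_2$, the last term can be absorbed for small admissible radii. This gives (9).

## References

[B] A. Bellaïche, *The tangent space in sub-Riemannian geometry*, in Sub-Riemannian Geometry, Progr. Math. 144, Birkhäuser, 1996, 1–78.

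[C1] M. Christ, *Convolution, curvature, and combinatorics: a case study*, Internat. Math. Res. Notices 1998, no. 19, 1033–1048.

[C2] M. Christ, *Lebesgue space bounds for one-dimensional generalized Radon transforms*, preprint, math.berkeley.edu/~mchrist/Papers/radon.pdf.

[CDSS] M. Christ, S. Dendrinos, B. Stovall and B. Street, *Endpoint Lebesgue estimates for weighted averages on polynomial curves*, arXiv:1710.07688.

[CE] M. Christ and M. B. Erdoğan, *Mixed norm estimates for certain generalized Radon transforms*, Trans. Amer. Math. Soc. 360 (2008), 5477–5488; arXiv:math/0509163.

[CNSW] M. Christ, A. Nagel, E. M. Stein and S. Wainger, *Singular and maximal Radon transforms: analysis and geometry*, Ann. of Math. 150 (1999), 489–577.

[G1] P. T. Gressman, *$L^p$-improving estimates for averages on polynomial curves*, arXiv:0812.2589.

[G2] P. T. Gressman, *Geometric averaging operators and nonconcentration inequalities*, arXiv:1906.04599.

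[J] F. Jean, *Control of nonholonomic systems and sub-Riemannian geometry*, arXiv:1209.4387.

[K] A. J. Krener, *A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems*, SIAM J. Control 12 (1974), 43–52.

[NSW] A. Nagel, E. M. Stein and S. Wainger, *Balls and metrics defined by vector fields I: Basic properties*, Acta Math. 155 (1985), 103–147.

[S] B. Stovall, *$L^p$ improving multilinear Radon-like transforms*, arXiv:1710.07673.

[TW] T. Tao and J. Wright, *$L^p$ improving bounds for averages along curves*, J. Amer. Math. Soc. 16 (2003), 605–638; arXiv:math/0108137.

[W] T. Wolff, *An improved bound for Kakeya type maximal functions*, Rev. Mat. Iberoamericana 11 (1995), 651–674.
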